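\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Dirac fields on Kerr-Newman-AdS black holes]{Spectrum and sharp decay rates for the Dirac equation on Kerr-Newman-AdS black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hamiltonian of a charged Dirac field of arbitrary mass outside an arbitrary Kerr-Newman-AdS black hole. In the non-extremal case its spectrum is purely absolutely continuous, and localized data with $s$ derivatives decay locally at the sharp rate $(\log t)^{-s}$, with no restriction on the rotation. An extremal black hole with $r_+^2>al$ carries finitely many bound states, and for all but finitely many masses the same rate holds on their complement. For extremal black holes with $r_+^2\le al$ this rate is false: the derivative of the field along the horizon generator decays at the sharp rate $(\log\log t/\log t)^s$. Moreover, in the range $r_+^2<al$ normalizable time-periodic solutions exist for a dense set of black holes.
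\end{abstract}

\maketitle

\section{Introduction}

Outside an asymptotically AdS black hole with a reflecting boundary, a field can leave only through the horizon, and a centrifugal barrier slows its escape. Two questions arise: whether some states stay outside forever, and how fast the others fall in.

For the Dirac field on Kerr-Newman-AdS, Belgiorno and Cacciatori \cite{BC} constructed the Hamiltonian $H$ and proved that it is essentially selfadjoint for $\mu l\ge\frac12$, where $\mu$ is the mass of the field and $l$ the AdS radius. They showed that $H$ has no eigenvalues in the non-extremal case, as in the asymptotically flat result of \cite{FKSY}, and they left the extremal case open. Wang and Zhang \cite{WZ} obtained $L^p$ versions of the non-existence theorem, and Fan, Wang and Zhang \cite{FWZ} derived necessary conditions for bound states at extremality. Such states do exist on extremal asymptotically flat black holes \cite{Sch,WY}, and their analogues on planar charged AdS black holes are the Fermi surfaces of \cite{FLMV}.

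As to decay, Idelon-Riton proved asymptotic completeness \cite{IR1} and a logarithmic lower bound \cite{IR2} on Schwarzschild-AdS. We know of no upper bound on the decay rate of Dirac fields, even on that background. For scalar fields on non-extremal Kerr-AdS, Holzegel and Smulevici \cite{HS1,HS2} obtained a sharp logarithmic rate under the Hawking-Reall bound $r_+^2>al$. Beyond this bound scalar fields can grow exponentially \cite{Dold}.

Our aim is to treat the whole Kerr-Newman-AdS family. We first show that $H$ has no singular spectrum, apart from possible eigenvalues at the horizon frequencies of an extremal black hole (Theorem \ref{thm:ac}). We then show that these eigenvalues occur, for instance on a dense set of extremal Kerr-AdS black holes (Theorem \ref{thm:bound}). Our main result (Theorem \ref{thm:decay}) is the two-sided estimate
$$
\|\chi e^{-itH}\Theta\Lambda^{-s}\chi\|\asymp
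\begin{cases}
(\log t)^{-s}&\text{if non-extremal, or extremal with } r_+^2>al,\\
(\log\log t/\log t)^{s}&\text{if extremal with } r_+^2\le al.
\end{cases}
$$
Here $\chi$ cuts off a neighbourhood of the horizon and $\Lambda^{-s}$ accounts for $s$ derivatives. In the non-extremal case $\Theta=1$. In the extremal case $\Theta$ is a factor which removes the bound states. The second rate appears when modes trapped at infinity can corotate with a degenerate horizon. Their barrier then extends far down the throat, and a mode of frequency $N$ lives for a time $e^{cN\log N}$ rather than $e^{cN}$.

The main obstacle, already noted in \cite{BC}, is that the angular operator depends on the frequency, so that $H$ is not an orthogonal sum of radial operators. We separate variables only at real frequencies, and we select angular modes by operator-valued Fourier multipliers in time. The passage from exponential bounds to logarithmic decay goes back to Burq \cite{Burq}, and our integrated estimates are of the type of Kato smoothness \cite{Kato66}. The lower bounds follow the scheme of \cite{HS2,Gannot,IR2}, which uses a truncated eigenvalue problem and Agmon estimates.

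Sections \ref{sec:geo} and \ref{sec:ham} describe the background and the Hamiltonian. Section \ref{sec:rad} contains the estimates for the radial equation. The spectrum is studied in section \ref{sec:spec} and the decay in section \ref{sec:decay}. An appendix deals with the distribution of the angular eigenvalues.

\section{The Kerr-Newman-AdS solution.}\label{sec:geo}

The metric is
$$
-\frac{\Delta_r}{\varrho^2}\Big[dt-\frac{a\sin^2\theta}{\Xi}d\phi\Big]^2+\frac{\varrho^2}{\Delta_r}dr^2+\frac{\varrho^2}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\varrho^2}\Big[a\,dt-\frac{r^2+a^2}{\Xi}d\phi\Big]^2,
$$
where $0\le a<l$, $\varrho^2=r^2+a^2\cos^2\theta$, $\Xi=1-a^2/l^2$ and
$$
\Delta_r=(r^2+a^2)\Big(1+\frac{r^2}{l^2}\Big)-2mr+q_e^2+q_m^2,\qquad \Delta_\theta=1-\frac{a^2}{l^2}\cos^2\theta .
$$
The horizon is at the largest zero $r_+>0$ of $\Delta_r$. The black hole is extremal if this zero is double, and then
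$$
\Delta_r=l^{-2}(r-r_+)^2\Sigma^2,\qquad \Sigma=\big((r+r_+)^2+2r_+^2+a^2+l^2\big)^{1/2}.
$$
We distinguish three classes:
\begin{center}
I: non-extremal;\qquad II: extremal, $r_+^2>al$;\qquad III: extremal, $r_+^2\le al$.
\end{center}
Extremal Reissner-Nordstr\"om-AdS is in class II. Extremal Kerr-AdS is in class III, because there $a^2l^2=r_+^2(3r_+^2+a^2+l^2)$. The angular velocity of the horizon is $\Omega_H=a(1+r_+^2/l^2)/(r_+^2+a^2)$, and $l\Omega_H>1$ if and only if $r_+^2<al$.

Let $\mu$ and $e$ be the mass and the charge of the field, and let $k\in\mathbb Z+\frac12$. We set
$$
x=-\int_r^\infty\frac{r^2+a^2}{\Delta_r}dr\in(-\infty,0),\qquad w=\frac{\sqrt{\Delta_r}}{r^2+a^2},\qquad b=\mu rw,\qquad \Phi_k=\frac{a\Xi k+eq_er}{r^2+a^2},
$$
and we call $\varphi_k=\Phi_k(r_+)$ the horizon frequency. A prime on a radial function denotes $d/dx$. For $r\ge r_+$ one has $q_e^2+q_m^2<2mr$, so that
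\begin{equation}\label{aw}
a^2w^2\le \frac{a^2(r_+^2+l^2)}{l^2(r_+^2+a^2)}<1 .
\end{equation}
As $x\to0$ we have $r\sim l^2/|x|$ and
\begin{equation}\label{inf}
l^2w^2=1+\frac{l^2-a^2}{r^2}+O(r^{-3}),\qquad b=\frac{\mu l}{|x|}+O(|x|),\qquad \Phi_k=O(|k|x^2+|x|).
\end{equation}
As $x\to-\infty$, $w$ decays exponentially in class I. In classes II and III we have, for $x\le-1$,
\begin{equation}\label{hor}
w\asymp r-r_+\asymp|x|^{-1},\qquad |w'|+|b'|\le Cx^{-2},\qquad |\Phi_k-\varphi_k|+|x\Phi_k'|\le C|k|/|x| .
\end{equation}
In these two classes we also have, for all $x$,
\begin{equation}\label{Pi}
\varphi_k-\Phi_k=w\Pi_k,\qquad \Pi_k=\frac{l\,(\varphi_k(r+r_+)-eq_e)}{\Sigma},\qquad |\Pi_k|\le l|\varphi_k|\frac{r+r_+}{\Sigma}+C .
\end{equation}

We fix $r_0>r_+$, put $x_0=x(r_0)$, and let $\chi$ be the characteristic function of $\{x\ge x_0\}$. We also fix $\zeta\in C_0^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. Positive constants $C,c$ may change from line to line. They may depend on the black hole, on $\mu,e,r_0$ and on fixed exponents, but not on frequencies or on time.

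\section{Hamiltonian formulation.}\label{sec:ham}

Throughout we assume the quantization condition $eq_m/\Xi\in\mathbb Z$ of \cite{BC}. Put $d\vartheta=d\theta/\sqrt{\Delta_\theta}$ and $\mathcal K=L^2((0,\pi),d\vartheta)^2$. The fields with azimuthal number $k$ form the space $\mathcal H_k=L^2((-\infty,0),dx;\mathbb C^2\otimes\mathcal K)$, with scalar product $(\cdot,\cdot)$. We write $\sigma_i$ for the Pauli matrices acting on $\mathbb C^2$ and $\tau_i$ for those acting on $\mathcal K$. The Dirac equation is
$$
i\Omega^2\partial_t\psi=H_0\psi,\qquad H_0=i\sigma_2\partial_x+b\sigma_1+\Phi_k+w\sigma_3A_k(0),\qquad \Omega^2=1+w\sigma_3B,
$$
where $B=-a\sin\theta\,\Delta_\theta^{-1/2}\tau_2$ and
$$
A_k(\omega)=A_k(0)-\omega B=i\tau_1\partial_\vartheta-W\tau_2+\mu a\cos\theta\,\tau_3,\qquad
W=\frac{\Xi k-a\omega\sin^2\theta-eq_m\cos\theta}{\sqrt{\Delta_\theta}\,\sin\theta}.
$$
This is the form $VH_0V^*$ of \cite[sections 5.1 and 6]{BC}, after multiplying the spinor by $\sqrt{\sin\theta}$ and conjugating with $O\otimes\tau_3$, where $O\sigma_3O^*=\sigma_1$ and $O\sigma_1O^*=-\sigma_3$. Since $\|B\|=a$, (\ref{aw}) shows that $\langle u,v\rangle=(u,\Omega^2v)$ is a scalar product equivalent to $(\cdot,\cdot)$, uniformly in $k$. Our estimates do not depend on which of the two norms is used.

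By \cite[Theorems 2 and 4]{BC}, for real $\omega$ the operator $A_k(\omega)$ is essentially selfadjoint on $C_0^\infty(0,\pi)^2$, and its spectrum is discrete and simple. We denote its eigenvalues by $\lambda_j(\omega)$ and its normalized eigenfunctions by $S_j(\omega)$. By perturbation theory \cite[Chapter VII]{Kato}, the eigenvalues are real analytic in $\omega\in\R$ and in $\mu\in\R$, with derivatives bounded by $a$.

We assume $\mu l>-\frac12$. Let $D$ be the closure of $-\partial_x+b$ on $C_0^\infty(-\infty,0)$, and define the selfadjoint operators
$$
h_0=\begin{pmatrix}0&D^*\\ D&0\end{pmatrix},\qquad h(\lambda)=h_0+\Phi_k+\lambda w\sigma_3 .
$$
For $\mu l\ge\frac12$ there is no other selfadjoint realization \cite[Theorem 3]{BC}. For $|\mu|l<\frac12$ our choice imposes on $X=(X_1,X_2)$ the MIT bag condition $|x|^{\mu l}X_1\to0$ as $x\to0$ (cf.\ \cite{Bach,IR1}). Conjugation with $\sigma_2\otimes\tau_3$ reverses the sign of $\mu$ and exchanges $X_1$ and $X_2$. Hence all real masses, and both signs of the MIT condition, are covered.

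We define $H_0$ as the closure from the algebraic tensor product of the domains of $h_0$ and $A_k(0)$. On this product $H_0-\omega\Omega^2$ is symmetric. It extends an essentially selfadjoint algebraic direct sum, obtained by expanding in the basis $S_j(\omega)$. Therefore
\begin{equation}\label{sep}
H_0-\omega\Omega^2=\bigoplus_j\big(h(\lambda_j(\omega))-\omega\big)\qquad\text{for every }\omega\in\R .
\end{equation}
The operator $H_k=\Omega^{-2}H_0$ is selfadjoint for $\langle\cdot,\cdot\rangle$, and the Hamiltonian is $H=\bigoplus_kH_k$. We write $P_c$ for the projection onto the orthogonal complement of its eigenvectors, and we put
$$
\Lambda=\bigoplus_k(1+H_k^2+k^2)^{1/2},\qquad K=\bigoplus_k(H_k-\varphi_k).
$$
On solutions, $K$ acts as the derivative along the Killing generator of the horizon, up to a factor $i$ and the constant electric potential of the horizon.

\section{The radial equation.}\label{sec:rad}

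Let $\omega$ and $\lambda$ be real. The equation $(h(\lambda)-\omega)X=g$ reads
\begin{equation}\label{ode}
X'=-i\sigma_2\big((p-M)X+g\big),\qquad p=\omega-\Phi_k,\qquad M=\lambda w\sigma_3+b\sigma_1 .
\end{equation}
The matrix $M$ anticommutes with $\sigma_2$ and has norm $|M|=w(\lambda^2+\mu^2r^2)^{1/2}$. Consequently
\begin{equation}\label{gron}
\big|(|X|^2)'\big|\le2|M||X|^2+2|g||X| .
\end{equation}
We put $\delta=|\omega-\varphi_k|$. For $x_1<0$ we denote by $h^{x_1}(\lambda)$ the operator defined like $h(\lambda)$ on the interval $(x_1,0)$. Its domain includes the condition $X_1(x_1)=0$.

\subsection{Behaviour at infinity}

\begin{lemma}\label{lem:inf}
{\rm(i)} If $X\in D(h_0)$ is supported in $[-\ep,0)$, with $\ep\le1$, then $\|X\|\le C\ep\|h_0X\|$.

{\rm(ii)} The spectrum of $h^{x_1}(\lambda)$ is discrete and simple.

{\rm(iii)} For $g=0$, equation (\ref{ode}) has a real solution $X^\infty=r^{-\mu l}\big((0,1)+O(1/r)\big)$, which depends continuously on all parameters. Its multiples are the only solutions that belong to $D(h_0)$ near $x=0$.
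\end{lemma}

\begin{proof}
Let $y=\exp\int b$, so that $y\asymp|x|^{-\mu l}$ on $(x_1,0)$. For $X$ in the domain,
$$
X_1(x)=y(x)\int_x^0y^{-1}DX_1,\qquad X_2(x)=y(x)^{-1}\Big(y(x_1)X_2(x_1)+\int_{x_1}^xy\,D^*X_2\Big).
$$
The first formula holds on $C_0^\infty$ and passes to the closure. Since $\mu l>-\frac12$, we have $y^{-1}\in L^2(x_1,0)$, and both kernels are Hilbert-Schmidt, with norm $O(|x_1|)$ for $|x_1|\le1$. This gives (i) and the compactness of the resolvent. The eigenvalues are simple because $X_1(x_1)=0$.

In the variable $1/r$ the system has a singularity of the first kind at $0$, with residue $-\mu l\sigma_3$. As $-2\mu l$ is not a positive integer, the Frobenius series with exponent $\mu l$ converges and defines $X^\infty$. Its first component is $O(|x|^{\mu l+1})$, and cutting it off near $0$ shows that it lies in the domain of $D$ there. A second independent solution in the domain would give a non-zero Wronskian at $0$, contradicting the symmetry of $h_0$.
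\end{proof}

\subsection{An a priori bound}

\begin{lemma}\label{lem:apriori}
Let $n=1+|\omega|+|k|+|\lambda|$. Put $\Gamma=e^{Cn}$ in class I. In classes II and III assume $\delta>0$ and put
$$\Gamma=\exp\big(Cn+C(1+|\lambda|)\log(2+n/\delta)\big).$$
Then every $X\in D(h_0)$ satisfies, with $g=(h(\lambda)-\omega)X$,
$$
\sup_{x\le-1}|X|^2+\int_{-1}^0|X|^2\le\Gamma\Big(\int|g||X|+\|g\|^2\Big).
$$
\end{lemma}

\begin{proof}
Let $\mathcal I=\int|g||X|$. Since $X\in H^1(-\infty,-1)$, it tends to zero at $-\infty$. In class I we have $\int_{-\infty}^{-1}|M|\le Cn$, so (\ref{gron}) and Gronwall's inequality give $|X|^2\le\Gamma\mathcal I$ for $x\le-1$.

In the extremal case let $R_0=1+C_1n/\delta$, with $C_1$ large. For $x\le-R_0$, (\ref{hor}) gives $|p|\ge\delta/2$, $|M/p|\le\frac12$ and $|(M/p)'|\le CR_0x^{-2}$. The quantity $Q=X^*(1-M/p)X$ is then comparable to $|X|^2$. The matrix $(p-M)i\sigma_2(p-M)$ is skew-Hermitian, so (\ref{ode}) gives
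$$|Q'|\le CR_0x^{-2}Q+3|g||X|.$$
Hence $|X|^2\le C\mathcal I$ for $x\le-R_0$. Since $\int_{-R_0}^{-1}|M|\le C(1+|\lambda|)\log R_0$, we again obtain $|X|^2\le\Gamma\mathcal I$ for $x\le-1$.

Now let $\ep=c/n$. As $\int_{-1}^{-\ep}|M|\le Cn$, the same bound holds for $x\le-\ep$. Lemma \ref{lem:inf}(i), applied to $Z=\zeta(x/\ep)X$, gives
$$
\|Z\|\le C\ep(\|g\|+n\|Z\|)+C\|X\|_{L^2(-2\ep,-\ep)} .
$$
For small $c$ the term $C\ep n\|Z\|$ is absorbed by the left side.
\end{proof}

\subsection{The barrier}

We say that there is a \emph{barrier} on an interval if $|\lambda|\ge1$ and $|p|\le(1-c_0)|\lambda|w$ on it. Here $c_0>0$ is independent of the frequencies.

\begin{lemma}\label{lem:barrier}
Let $X$ be in the domain of $h(\lambda)$ or of $h^{x_1}(\lambda)$, let $g$ be given by (\ref{ode}), and let $\eta$ be real, bounded and Lipschitz. Then
\begin{equation}\label{agmon}
\int(|\lambda|w-|p|)\eta^2|X|^2\le\int\eta^2|g||X|+\int|\eta\eta'||X|^2 .
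\end{equation}
In particular, if $X\in D(h_0)$ and there is a barrier on $[x_0-2,0)$, then
\begin{equation}\label{tunnel}
\|\chi X\|\le C\|g\|+Ce^{-c|\lambda|}\|X\| .
\end{equation}
\end{lemma}

\begin{proof}
The function $Z=\eta X$ is in the domain, and $(h(\lambda)-\omega)Z=\eta g+i\sigma_2\eta'X$. The number $(\sigma_3Z,h_0Z)=(Z_1,D^*Z_2)-(Z_2,DZ_1)$ is purely imaginary. Pairing the equation with $\operatorname{sgn}(\lambda)\sigma_3Z$ and taking real parts gives (\ref{agmon}).

For (\ref{tunnel}), let $2c=c_0\inf_{x\ge x_0-2}w$ and take $\eta=\eta_0\exp(-c|\lambda|(x_0-x)_+)$. Here $\eta_0$ is continuous, rises linearly from $0$ to $1$ on $[x_0-2,x_0-1]$, and is constant on either side. Then $|\eta\eta'|\le c|\lambda|\eta^2+e^{-2c|\lambda|}$, and (\ref{agmon}) gives
$$c|\lambda|\|\eta X\|^2\le\|g\|\|\eta X\|+e^{-2c|\lambda|}\|X\|^2 .\qedhere$$
\end{proof}

The Hawking-Reall bound enters through the following estimate.

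\begin{lemma}\label{lem:HR}
In class II, every eigenvalue $\lambda$ of $A_k(\omega)$ satisfies
$$
|k|\le C(1+|\lambda|+\delta),\qquad \sup_r|\Pi_k|\le\frac{al}{r_+^2}|\lambda|+C(1+\delta),
$$
with $C$ independent of $\mu$.
\end{lemma}

\begin{proof}
Let $\kappa=\Xi r_+^2/(r_+^2+a^2)$. At $\omega=\varphi_k$, the numerator of $W$ multiplied by $\operatorname{sgn}k$ is at least $\kappa|k|-C$, and the denominator is at most $1$. On $C_0^\infty(0,\pi)^2$ we have $\operatorname{Re}(\tau_2S,A_kS)=-\int W|S|^2d\vartheta$. Hence $|\lambda_j(\varphi_k)|\ge\kappa|k|-C$, and so $|\lambda|\ge\kappa|k|-C-a\delta$. Finally, (\ref{Pi}) gives $|\Pi_k|\le l|\varphi_k|+C\le(al/r_+^2)\kappa|k|+C$.
\end{proof}

\section{Spectrum of the Hamiltonian.}\label{sec:spec}

\subsection{Absolute continuity}

We write $\hat\psi(\omega)=\int e^{i\omega t}\psi(t)\,dt$, and we denote the inverse transform by a check. Fix $k$ and $f\in C_0^\infty(\R)$ with $|f|\le1$. In the extremal case we require $\varphi_k\notin\supp f$. Given a smooth function $L(\omega)\ge1$, we split $f$ into two operators on $\mathcal K$:
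$$
F(\omega)=f(\omega)\,\zeta\big(A_k(\omega)/L(\omega)\big),\qquad G(\omega)=f(\omega)-F(\omega).
$$
By (\ref{sep}), both commute with $H_0-\omega\Omega^2$. They also commute with functions of $x$. We have
$$
\zeta(A_k/L)=\frac1{2\pi}\int L\hat\zeta(Ly)e^{-iyA_k}dy,\qquad \|\partial_\omega^{\,n}e^{-iyA_k(\omega)}\|\le(a|y|)^n,
$$
the inequality being a consequence of Duhamel's formula. Three integrations by parts in $\omega$ then give
\begin{equation}\label{kernel}
\|\check F(t)\|+\|\check G(t)\|\le C_f(1+|t|)^{-3}.
\end{equation}
Here $C_f\ge1+|\supp f|$ is bounded by a fixed polynomial in $|\supp f|$, $\|f\|_{C^3}$ and the suprema of the first three derivatives of $L$. If $\psi(t)=e^{-itH_k}\psi_0$, then
\begin{equation}\label{split}
f(H_k)\psi(t)=(\check F*\psi)(t)+(\check G*\psi)(t).
\end{equation}

\begin{lemma}\label{lem:split}
Let $\|\psi_0\|=1$.

{\rm(i)} The function $\chi\,\check F*\psi$ belongs to $L^2(\R_t;\mathcal H_k)$.

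{\rm(ii)} Suppose that $L\ge L_0\ge1$, and that there is a barrier on $[x_0-2,0)$ whenever $\omega\in\supp f$ and $\lambda$ is an eigenvalue of $A_k(\omega)$ with $|\lambda|\ge L(\omega)$. Then $\|\chi(\check G*\psi)(t)\|\le CC_fe^{-cL_0}$ for all $t$.
\end{lemma}

\begin{proof}
Let $\psi_\ep=e^{-\ep|t|}\psi$ with $0<\ep\le1$, so that $\hat\psi_\ep=2\ep((H_k-\omega)^2+\ep^2)^{-1}\psi_0$. By the spectral theorem,
$$
\|\hat\psi_\ep\|_{L^2_\omega}\le C\ep^{-1/2},\qquad\|(H_0-\omega\Omega^2)\hat\psi_\ep\|_{L^2_\omega}\le C\ep^{1/2}.
$$
Apply Lemma \ref{lem:apriori} to the components of $F\hat\psi_\ep$ in (\ref{sep}), and use the Cauchy-Schwarz inequality. This bounds $\|\chi F\hat\psi_\ep\|_{L^2_\omega}$ independently of $\ep$. Then (i) follows from the theorems of Plancherel and Fatou.

For (ii) we may take $t=0$, by time translation. By (\ref{tunnel}),
$$\|\chi G\hat\psi_\ep\|_{L^2_\omega}\le C\ep^{1/2}+Ce^{-cL_0}\ep^{-1/2}.$$
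Multiplied by $|\supp f|^{1/2}$, this bounds $\|\chi(\check G*\psi_\ep)(0)\|$. By (\ref{kernel}), $\|(\check G*(\psi-\psi_\ep))(0)\|\le CC_f\ep$. We choose $\ep=e^{-cL_0}$.
\end{proof}

\begin{theorem}\label{thm:ac}
Each $H_k$ has absolutely continuous spectrum equal to $\R$ and no singular continuous spectrum. In class I it has no eigenvalues. In classes II and III its only possible eigenvalue is $\varphi_k$.
\end{theorem}

\begin{proof}
Let $\psi_0$ be in the singular subspace of $H_k$, and let $L$ be a large constant. For any $u\in\mathcal H_k$, the function $(u,\chi(\check F*\psi)(t))$ has the form $\langle\tilde u,e^{-itH_k}\psi_0\rangle$. It is therefore the Fourier transform of a singular measure. It is also square integrable, by Lemma \ref{lem:split}(i), so it vanishes.

The hypothesis of Lemma \ref{lem:split}(ii) holds for large $L$, and $C_f$ does not depend on $L$. Letting $L\to\infty$ in (\ref{split}) gives $\chi f(H_k)\psi_0=0$. Since $r_0$ and $f$ are arbitrary, $\psi_0=0$ in class I, and otherwise the spectral measure of $\psi_0$ is concentrated at $\varphi_k$.

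Finally, let $v\ne0$ satisfy $\sigma_2v=-v$. The functions $n^{-1/2}\zeta(3+x/n)e^{i(\omega-\varphi_k)x}v\otimes S_j(\omega)$ form a Weyl sequence at any $\omega\in\R$.
\end{proof}

\subsection{The horizon frequency in class II}

In the extremal case, at $\omega=\varphi_k$ and $\lambda=\lambda_j(\varphi_k)$, the homogeneous equation is
\begin{equation}\label{thr}
(r-r_+)\frac{dX}{dr}=-\frac{l}{\Sigma}\,i\sigma_2(\Pi_k-\lambda\sigma_3-\mu r\sigma_1)X .
\end{equation}
It has a singularity of the first kind at $r_+$, with exponents $\pm\nu_{kj}$ given by
$$
\nu_{kj}^2=l^2\Sigma(r_+)^{-2}\big(\lambda^2+\mu^2r_+^2-\Pi_k(r_+)^2\big).
$$
If $\nu_{kj}>0$, one solution has size $|x|^{-\nu_{kj}}$ as $x\to-\infty$, and those independent of it have size $|x|^{\nu_{kj}}$. If $\nu_{kj}^2\le0$, every non-zero solution is bounded away from zero near the horizon.

For a given black hole of class II and a given $e$, let $\mathcal M$ be the set of masses for which some $\nu_{kj}$ equals $\frac12$. \emph{This set is finite.} Indeed, by Lemma \ref{lem:HR} the equality $\nu_{kj}=\frac12$ forces $|\lambda|$, $|\mu|$ and $|k|$ to be bounded, so only finitely many pairs $(k,j)$ are involved. Each $\nu_{kj}^2$ is a real analytic function of $\mu\in\R$ which tends to infinity with $|\mu|$.

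\begin{lemma}\label{lem:thr}
In class II the eigenvectors of $H$ span a finite-dimensional space. If $\mu\notin\mathcal M$, there is $\alpha>0$ such that, for all $k$ and all small $\ep$,
$$
\big\|\chi\,1_{\{0<|H_k-\varphi_k|\le\ep\}}\big\|\le C\ep^\alpha .
$$
\end{lemma}

\begin{proof}
We use (\ref{sep}) at $\omega=\varphi_k$, where $p=w\Pi_k$. By Lemma \ref{lem:HR}, there is a barrier on all of $(-\infty,0)$, except for $(k,j)$ in a finite set $\mathcal F$. Outside $\mathcal F$, (\ref{agmon}) with $\eta=1$ gives
\begin{equation}\label{ell}
\int w|X|^2\le C\|g\|\|X\| .
\end{equation}
So only the pairs in $\mathcal F$ can contribute eigenvectors, and each contributes at most one.

Let $u$ be a unit vector in the range of the spectral projection. Let $X_j$ and $g_j$ be the components of $u$ and of $(H_0-\varphi_k\Omega^2)u$, so that $\sum\|g_j\|^2\le C\ep^2$. For $R\ge1$ write $\|\cdot\|_R$ for the norm on $\{x>-R\}$. By (\ref{ell}), the components outside $\mathcal F$ contribute at most $CR\ep$ to $\|u\|_R^2$.

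For $(k,j)\in\mathcal F$ write $X_j=c_jX_j^\infty+Z_j$, with $Z_j(-1)$ orthogonal to $X_j^\infty(-1)$. Green's identity on $(-1,0)$ bounds the Wronskian of $X_j^\infty$ and $X_j$ at $-1$ by $C\|g_j\|$. Hence $|Z_j(-1)|\le C\ep$. Using (\ref{gron}), and the last step of the proof of Lemma \ref{lem:apriori} near $x=0$, we get $\|Z_j\|_R\le CR^C\ep$. Also $\|X_j^\infty\|_R\le CR^C$.

From now on $\alpha>0$ may decrease from line to line. Suppose $X_j^\infty\notin L^2$. Since $\nu_{kj}\ne\frac12$, we have $\|X_j^\infty\|_R\ge cR^\alpha$. Thus $|c_j|\le CR^{-\alpha}(1+R^C\ep)$ for all $R$, which gives $|c_j|\le C\ep^\alpha$.

Let $v$ be the sum of the terms $c_jX_j^\infty\otimes S_j$ with $X_j^\infty\in L^2$. We have shown that $\|u-v\|_R\le CR^C\ep^\alpha$. The norm of $v$ on $\{x<-R\}$ is at most $CR^{-\alpha}\|v\|$. Moreover $H_kv=\varphi_kv$, so $\langle v,u\rangle=0$. Therefore
$$
\langle v,v\rangle=\langle v,v-u\rangle\le C\|v\|\big(R^C\ep^\alpha+R^{-\alpha}(1+\|v\|)\big).
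$$
Taking for $R$ a small power of $1/\ep$, we obtain $\|v\|\le C\ep^\alpha$. Hence $\|\chi u\|\le C\ep^\alpha$.
\end{proof}

\begin{remark}\label{rem:neutral}
If $e=0$, the proof of Lemma \ref{lem:HR} gives $|\lambda|\ge\kappa|k|$ and $|\Pi_k|\le(al/r_+^2)|\lambda|$ at $\omega=\varphi_k$. Then (\ref{ell}) holds for all $(k,j)$. So a neutral field has no bound states in class II, and Lemma \ref{lem:thr} holds for every mass.
\end{remark}

\subsection{Existence of time-periodic normalizable solutions}

\begin{theorem}\label{thm:bound}
Let the parameters of the black hole and of the field depend continuously on $\xi$ in an interval, subject to the assumptions of section \ref{sec:ham}. Suppose that each black hole is extremal with $r_+^2<al$, and that $l\Omega_H$ is constant on no subinterval. Then $H$ has an eigenvalue for a dense set of $\xi$.

In particular, for fixed $l$ and $\mu$, extremal Kerr-AdS carries a normalizable time-periodic Dirac field for a dense set of $a\in(0,l)$.
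\end{theorem}

\begin{proof}
Take any compact subinterval, and choose $y>0$ such that $y+1$ lies strictly between two values of $l\Omega_H$ on it. For large $k>0$ let $\lambda(\xi)$ be the $\lfloor yk\rfloor$-th positive eigenvalue of $A_k(\varphi_k)$. By Lemma \ref{lem:weyl} in the appendix, $\lambda$ is continuous, and $\lambda/(l\varphi_k)$ converges uniformly to a continuous function $\varkappa$ which takes values on both sides of $1$.

Fix $r_1$ larger than all values of $r_+$, and $c>0$ such that $(r+r_+)/\Sigma\le1-3c$ for $r\le r_1$. Pass to an interval with endpoints $\xi_0,\xi_1$ on which $\varkappa\ge1-c$, and such that $\varkappa(\xi_0)<1<\varkappa(\xi_1)$. Fix a large $k$. On this interval $\Pi_k>0$ for all $r$, $\Pi_k\le(1-c)\lambda$ for $r\le r_1$, and the positive exponent $\nu$ of (\ref{thr}) exceeds $\frac12$.

Write a real solution of (\ref{thr}) as $X=|X|(\sin\beta,\cos\beta)$. Then
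\begin{align}
(X_1X_2)'&=w(\Pi_k-\lambda)X_1^2-w(\Pi_k+\lambda)X_2^2,\label{prod}\\
\beta'&=b\sin2\beta-w(\Pi_k+\lambda)\cos^2\beta-w(\Pi_k-\lambda)\sin^2\beta .\label{pruf}
\end{align}
Let $Y$ be the real Frobenius solution of size $(r-r_+)^\nu$. It is square integrable near the horizon and depends continuously on $\xi$. By (\ref{prod}), $Y_1Y_2<0$ at $r_1$. So the line spanned by $Y(r_1)$ has an angle $\beta_Y(\xi)\in(\frac\pi2,\pi)$, continuous in $\xi$.

Let $\beta$ be the angle of $X^\infty$, normalized by $\beta\to0$ as $x\to0$. Then $\beta(r_1)$ is continuous in $\xi$. At $\xi_1$ we have $\Pi_k<\lambda$ for all $r$. Since $X_1^\infty X_2^\infty\to0$ as $x\to0$, (\ref{prod}) gives $X_1^\infty X_2^\infty>0$ for $x<0$. Hence $\beta(r_1)<\frac\pi2$.

At $\xi_0$ there is an interval in $\{r>r_1\}$, independent of $k$, on which $\Pi_k-\lambda\ge ck$, because $(r+r_+)/\Sigma\to1$ as $r\to\infty$. On it $\beta'\le-ck$. By (\ref{pruf}), as $x$ decreases $\beta$ can cross multiples of $\pi$ only upwards. Hence $\beta(r_1)>\pi$ for large $k$.

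So $\beta(r_1)=\beta_Y$ for some $\xi$ between $\xi_0$ and $\xi_1$. There $X^\infty$ is a multiple of $Y$, and by (\ref{sep}) $\varphi_k$ is an eigenvalue of $H_k$.

Along the extremal Kerr-AdS family, $l\Omega_H$ is analytic in $a$ and tends to infinity as $a\to0$. It is therefore constant on no interval.
\end{proof}

\section{Decay of solutions.}\label{sec:decay}

We define
\begin{align*}
\cT(N)&=N,&\rho(t)&=1/\log t&&\text{in classes I and II,}\\
\cT(N)&=N\log N,&\rho(t)&=\log\log t/\log t&&\text{in class III.}
\end{align*}
Thus $\cT(N)\asymp\log t$ means $N\asymp1/\rho(t)$.

\subsection{Bounded frequencies}

\begin{proposition}\label{prop}
Fix $q>0$. Let $N\ge2$ and $|k|\le N$. Let $f$ be smooth and supported in $[-2N,2N]$, with $|f|\le1$ and $\|f\|_{C^3}\le N^q$. In classes II and III assume that $f=0$ for $|\omega-\varphi_k|\le N^{-q}$. Then, for $t\ge1$,
$$
\|\chi e^{-itH_k}f(H_k)\chi\|\le e^{C\cT(N)}t^{-1/3}+N^Ce^{-c\sqrt N}.
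$$
\end{proposition}

\begin{proof}
Let $\psi_0=\chi\psi_0$ have norm one. In this proof $\Gamma$ denotes any quantity bounded by $e^{C\cT(N)}$.

\emph{Step 1: splitting.} We use (\ref{split}) with $L=L_*N$ in classes I and III, and with $L=L_*(\delta^2+N)^{1/2}$ in class II. Then $C_f\le N^C$. For a large constant $L_*$, the hypothesis of Lemma \ref{lem:split}(ii) holds with $L_0=\sqrt N$. In classes I and III this is because $|p|\le CN$. In class II it follows from $|p|\le\delta+w|\Pi_k|$ and Lemma \ref{lem:HR}. So $\check G*\psi$ contributes at most $N^Ce^{-c\sqrt N}$.

For $\omega\in\supp f$ and $|\lambda|\le2L$, the constant of Lemma \ref{lem:apriori} is at most $e^{C\cT(N)}$. In class II we use here that, for $N^{-q}\le\delta\le CN$,
$$(\delta+\sqrt N)\log(2+CN/\delta)\le CN .$$

For $0<\ep\le1$ put $\psi_\ep=1_{\{t>0\}}e^{-\ep t}\psi$ and $v=\check F*\psi_\ep$. By (\ref{kernel}), the limit of $v(t)$ as $\ep\to0$ differs from $(\check F*\psi)(t)$ by at most $N^Ct^{-2}$. It remains to estimate $\chi v(t)$.

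\emph{Step 2: an integrated estimate.} We have $\hat\psi_\ep=-i(H_k-\omega-i\ep)^{-1}\psi_0$. Hence $\ep\|\hat\psi_\ep(\omega)\|\le C$ and $\ep\int\|\hat\psi_\ep\|^2d\omega\le C$. The function $\hat v=F\hat\psi_\ep$ satisfies
\begin{equation}\label{veq}
(H_0-\omega\Omega^2)\hat v=g,\qquad g=-iF\Omega^2\psi_0+i\ep F\Omega^2\hat\psi_\ep .
\end{equation}
Let $X_j$ be the finitely many components of $\hat v(\omega)$. Let $\mathcal N(\omega)$ be the sum over $j$ of the left sides in Lemma \ref{lem:apriori}. The first term of $g$ is supported in $\{x\ge x_0\}$, so that lemma gives
$$\mathcal N\le\Gamma\big(\mathcal N^{1/2}+\ep\|\hat\psi_\ep\|^2+1\big).$$
It follows that $\int\mathcal N\,d\omega\le\Gamma$. By Plancherel's theorem,
\begin{equation}\label{iled}
\int\|1_{\{x>-2R\}}v(t)\|^2dt\le\Gamma R\qquad(R\ge1).
\end{equation}

\emph{Step 3: little comes back from the horizon.} Let $P_\pm=\frac12(1\mp\sigma_2)$; the range of $P_+$ consists of the waves which move away from the horizon. Move the term $i\ep\hat v$ in (\ref{veq}) to the left side. Then, for $x<x_0$, each $X=X_j$ solves (\ref{ode}) with $p$ replaced by $p_\ep=p+i\ep$. The source $\tilde g=\tilde g_j$ is the component of $i\ep w\sigma_3FB\hat\psi_\ep$. Since $w\in L^2$,
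$$\sum_j\|\tilde g_j\|_{L^1}^2\le C\ep^2\|\hat\psi_\ep\|^2 .$$
The projections $Y_\pm=P_\pm X$ satisfy
$$
Y_\pm'=\pm i\,(p_\ep Y_\pm-MY_\mp+P_\pm\tilde g).
$$
As $\operatorname{Im}p_\ep>0$, we can integrate the equation for $Y_+$ from $-\infty$. This gives $|Y_+(x)|\le\int_{-\infty}^x(|M||X|+|\tilde g|)$, which suffices in class I.

In classes II and III we take $x\le-N^C$, so that $|p_\ep|\ge\frac12N^{-q}$ and $|M/p_\ep|\le1$. The corrected function $Z=Y_+-MY_-/(2p_\ep)$ satisfies
$$
Z'-ip_\ep Z=-\Big(\frac M{2p_\ep}\Big)'Y_--\frac{iM^2}{2p_\ep}Y_++O(|\tilde g|).
$$
By (\ref{hor}), both coefficients on the right are bounded by $N^Cx^{-2}$, and we integrate as before. In all classes we obtain some $R_1$ with $1+|x_0|\le R_1\le N^C$ such that
$$
|Y_+(x)|\le N^C|x|^{-1}\sup_{x'\le-1}|X(x')|+C\|\tilde g\|_{L^1}\qquad(x\le-R_1).
$$
Squaring, summing over $j$ and integrating in $\omega$, we get
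\begin{equation}\label{out}
\int\|P_+v(t,x)\|_{\mathbb C^2\otimes\mathcal K}^2\,dt\le\Gamma x^{-2}+C\ep\qquad(x\le-R_1).
\end{equation}

\emph{Step 4: from time averages to fixed times.} Let $R\ge R_1$. Let $\eta(x)$ be nondecreasing and Lipschitz, equal to $0$ for $x\le-2R$ and to $1$ for $x\ge-R$. Put $\mathcal Q(t)=(v,\eta\Omega^2v)$.

Since $\hat v$ has compact support, $v$ is smooth in $t$ with values in $D(H_0)$, and $(H_0-i\Omega^2\partial_t)v=\check g$. Using $i[H_0,\eta]=\eta'(P_+-P_-)$, we find
$$
\frac{d\mathcal Q}{dt}\le\int\eta'\,\|P_+v(t,x)\|^2dx+2\|\check g(t)\|\,\|\eta v(t)\| .
$$
By (\ref{kernel}) and (\ref{veq}), $\|\check g\|_{L^2(t/2,\infty)}\le N^Ct^{-2}+C\ep^{1/2}$. By (\ref{iled}), there is $t'\in[t/2,t]$ with $\mathcal Q(t')\le\Gamma R/t$. We integrate from $t'$ to $t$ and use (\ref{iled}) and (\ref{out}):
$$
\limsup_{\ep\to0}\|\chi v(t)\|^2\le\Gamma\big(Rt^{-1}+R^{-2}+R^{1/2}t^{-2}\big).
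$$
If $t^{1/3}\ge R_1$ we take $R=t^{1/3}$. Otherwise $t\le N^C$ and the proposition is trivial.
\end{proof}

\subsection{Quasimodes}

\begin{lemma}\label{lem:trunc}
Let $N$ be large, $0<\Xi k\le(l+a)N$ and $x_1<-2N^{-1/3}$. There are real $\omega$ and $\lambda$ such that $\lambda$ is an eigenvalue of $A_k(\omega)$, $\omega$ is an eigenvalue of $h^{x_1}(\lambda)$, and
$$|\omega-N|+|\lambda-lN|\le C\sqrt N .$$
The constant $C$ is independent of $x_1$.
\end{lemma}

\begin{proof}
At $\omega=N$ and at the equator $\vartheta=\vartheta_0$, the function $W$ takes the value $W_0=\Xi k-aN$, and $|W_0|\le lN$. Choose a real $\varpi$ with $\varpi^2+W_0^2=l^2N^2$, and an eigenvector $v$ of $-\varpi\tau_1-W_0\tau_2$ with eigenvalue $lN$. The trial function $\zeta(\sqrt N(\vartheta-\vartheta_0))e^{i\varpi\vartheta}v$ shows that $|\lambda_j(N)-lN|\le C\sqrt N$ for some $j$.

Next use the trial function $(Z(N^{1/3}x),0)$, with a fixed non-zero $Z\in C_0^\infty(-2,-1)$. By (\ref{inf}), $h^{x_1}(\lambda_j(N))$ has an eigenvalue within $CN^{1/3}$ of $\lambda_j(N)/l$. This eigenvalue continues to an eigenvalue $E(\lambda)$ of $h^{x_1}(\lambda)$ for all real $\lambda$, with $|dE/d\lambda|\le\sup w$.

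By (\ref{aw}), the map $\omega\mapsto E(\lambda_j(\omega))$ is a contraction with constant $a\sup w<1$. It moves $N$ by at most $C\sqrt N$. Its fixed point $\omega$, together with $\lambda=\lambda_j(\omega)$, has the required properties.
\end{proof}

\begin{lemma}\label{lem:quasi}
For every large $N$ there are $k$, $\omega$ and a unit vector $u\in D(H_k)$ such that $|k|+|\omega|\le CN$, $\omega-\varphi_k\ge1$ and
$$
\|(H_k-\omega)u\|\le e^{-c\cT(N)},\qquad\|(1-\chi)u\|\le e^{-cN}.
$$
\end{lemma}

\begin{proof}
By (\ref{inf}) we can fix $x_2$ and $d>0$ such that $[x_2-2d,x_2+d]\subset[x_0,0)$ and $lw>1$ on this interval.

In classes I and II, apply Lemma \ref{lem:trunc} with $k=\frac12$ and $x_1=x_2-2d$. Then $p=N+O(\sqrt N)$ and $\lambda w=lwN+O(\sqrt N)$. So there is a barrier on $[x_1,x_2+d]$.

In class III we have $a>0$, and the inequality $r_+^2\le al$ gives $\varphi_k\ge\Xi k/(l+a)-C$ for $k>0$. It suffices to treat $N=\varphi_k+k^{2/3}$ with $k$ large, since these values have bounded gaps. Then $N\asymp k$, and Lemma \ref{lem:trunc} applies with $x_1=-k^{1/4}$. It gives $\omega-\varphi_k\sim k^{2/3}$ and $\lambda\sim l\varphi_k$. On $[x_1,x_2+d]$ we have $w\ge ck^{-1/4}$ and $(r+r_+)/\Sigma\le1-c$. By (\ref{Pi}),
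$$
|p|/w\le(1-c)\,l\varphi_k+Ck^{11/12}.
$$
So again there is a barrier on $[x_1,x_2+d]$.

Let $X$ be the normalized eigenfunction of $h^{x_1}(\lambda)$, and put $\mathcal A(x)=\frac12c_0\lambda\int_x^{x_2}w$. Apply (\ref{agmon}) with $\eta=e^{\mathcal A}$ on $[x_1,x_2]$, with $\eta$ decreasing linearly to $0$ on $[x_2,x_2+d]$, and with $\eta=0$ beyond. We obtain
$$
\int_{x_1}^{x_2}we^{2\mathcal A}|X|^2\le C .
$$
For $x\le x_2-d$ we have $\mathcal A\ge cN$. On $[x_1,x_1+d]$ we have $\mathcal A\ge c\cT(N)$, because in class III (\ref{hor}) gives $\int_{x_1+d}^{x_2}w\ge c\log k$.

Let $\eta_1$ rise linearly from $0$ to $1$ on $[x_1,x_1+d]$ and be constant on either side. The vector $u=\eta_1X\otimes S_j(\omega)$ satisfies $(H_0-\omega\Omega^2)u=i\sigma_2\eta_1'X\otimes S_j(\omega)$. After normalization it has the required properties.
\end{proof}

\subsection{The decay rate}

\begin{theorem}\label{thm:decay}
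Let $s>0$ and $r_0>r_+$. Let $\Theta$ be one of the following operators:
\begin{itemize}
\item[(a)] $\Theta=1$, in class I;
\item[(b)] $\Theta=P_c$, in class II, if $e=0$ or if $\mu$ lies outside the finite set $\mathcal M$;
\item[(c)] $\Theta=K(1+K^2)^{-1/2}$, in any class and for any mass.
\end{itemize}
Then, for all sufficiently large $t$,
$$
c\,\rho(t)^s\le\big\|\chi e^{-itH}\Theta\Lambda^{-s}\chi\big\|\le C\rho(t)^s .
$$
The lower bound also holds for $\Theta=P_c$, in any class and for any mass.
\end{theorem}

\begin{proof}
The operator is an orthogonal sum over $k$. On $\mathcal H_k$ we have $\Theta\Lambda^{-s}=\mathfrak m_k(H_k)$ for a function $\mathfrak m_k$. By Theorem \ref{thm:ac}, $P_c$ corresponds to the characteristic function of $\R\setminus\{\varphi_k\}$.

\emph{Upper bound.} The modes with $|k|>N$ contribute $O(N^{-s})$, and so does the part $(1-\zeta(\omega/N))\mathfrak m_k$. In the extremal case we also remove the part carrying the factor $\zeta(N^{q_0}(\omega-\varphi_k))$. It contributes $O(N^{-q_0})$ in case (c), since $|\mathfrak m_k|\le|\omega-\varphi_k|$. It contributes $O(N^{-\alpha q_0})$ in case (b), by Lemma \ref{lem:thr} and Remark \ref{rem:neutral}. We fix $q_0$ so large that these terms are $O(N^{-s})$.

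For large $N$ the remaining function satisfies the hypotheses of Proposition \ref{prop} with $q=3q_0+1$. The norm is therefore at most $CN^{-s}+e^{C\cT(N)}t^{-1/3}$. We choose $N$ by $C\cT(N)=\frac16\log t$.

\emph{Lower bound.} Take $k,\omega,u$ from Lemma \ref{lem:quasi}, and let $\mathfrak n(y)=e^{-ity}\mathfrak m_k(y)$. Since $\omega-\varphi_k\ge1$, in every case
$$|\mathfrak n(\omega)|\ge cN^{-s},\qquad|\mathfrak n(y)-\mathfrak n(\omega)|\le Ct|y-\omega|\quad(y\in\R).$$
By the spectral theorem, $\|\mathfrak n(H_k)u-\mathfrak n(\omega)u\|\le Cte^{-c\cT(N)}$. Hence
$$
\|\chi\,\mathfrak n(H_k)\chi u\|\ge cN^{-s}-Ce^{-cN}-Cte^{-c\cT(N)} .
$$
We choose $N$ so that $e^{-c\cT(N)}=t^{-2}$.
\end{proof}

\begin{remark}\label{rem:data}
The same proof, with $\Lambda^{-s}$ omitted from $\mathfrak m_k$, gives $\|\chi e^{-itH}\Theta\psi\|\le C\rho(t)^s\|\Lambda^s\psi\|$ for data supported in $\{r\ge r_0\}$. Also, the vectors $f(H_k)\chi\psi$, with $k$, $f$ and $r_0$ varying, span a dense subspace of the range of $P_c$. Letting $t\to\infty$ and then $N\to\infty$ in Proposition \ref{prop}, we obtain $\|\chi e^{-itH}P_c\psi\|\to0$ for every $\psi$, in all classes.
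\end{remark}

\section{Conclusions}

On a non-extremal Kerr-Newman-AdS black hole, the absence of bound states proved in \cite{BC} extends to purely absolutely continuous spectrum and to a sharp logarithmic decay rate. Neither the rotation nor the mass or electric charge of the field has to be restricted.

These statements do not hold for the whole family. On extremal black holes with $r_+^2<al$, bound states occur for a dense set of parameters. When $r_+^2\le al$, the rate $(\log t)^{-s}$ fails for every mass, even on the complement of the bound states. Theorem \ref{thm:decay}(c) gives the exact rate for every black hole and every mass, once a factor vanishing at the horizon frequency is inserted.

We have not obtained an upper rate with $\Theta=P_c$ in class III, nor for the finitely many exceptional masses in class II. In these cases we prove only the lower bound and the convergence to zero of Remark \ref{rem:data}. In view of Theorem \ref{thm:bound}, we expect the rate in class III to depend on how close the parameters are to those admitting a bound state. For $|\mu|l<\frac12$, boundary conditions other than those of MIT type have not been considered.

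\appendix

\section{Distribution of the angular eigenvalues}

\begin{lemma}\label{lem:weyl}
Consider a continuous family of extremal black holes and fields, with $r_+^2<al$, parametrized by $\xi$ in a compact interval. Let $y>0$. For large $k>0$, the $\lfloor yk\rfloor$-th positive eigenvalue $\lambda$ of $A_k(\varphi_k)$ is continuous in $\xi$. As $k\to\infty$, $\lambda/(l\varphi_k)$ converges uniformly to a continuous function $\varkappa$, and $\varkappa-1$ has the sign of $y+1-l\Omega_H$.
\end{lemma}

\begin{proof}
Put $\Omega_0=a\Xi/(r_+^2+a^2)$, so that $\varphi_k=\Omega_0k+O(1)$. Then
$$
W=kW_*\big(1+O(1/k)\big),\qquad W_*=\frac{\Xi-a\Omega_0\sin^2\theta}{\sqrt{\Delta_\theta}\sin\theta}\asymp\frac1{\sin\theta},\qquad|\partial_\vartheta W|\le CW^2/k .
$$
Let $A^0$ be $A_k(\varphi_k)$ without its mass term. Its square is diagonal, with entries
$$-\partial_\vartheta^2+W^2\pm\partial_\vartheta W=-\partial_\vartheta^2+k^2W_*^2\big(1+O(1/k)\big).$$
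For large $k$ the domain of $A^0$ is therefore $\{S\in H_0^1:S/\sin\theta\in L^2\}$, independently of $\xi$, and its eigenvalues have modulus at least $ck$. Identify $\mathcal K$ with $L^2(d\theta)^2$ by multiplication with $\Delta_\theta^{-1/4}$. Then $A_k(\varphi_k)$ is invertible and depends continuously on $\xi$ in the graph norm. So its positive eigenvalues, taken in increasing order, are continuous.

The mass term moves each eigenvalue by at most $|\mu|a$. The operator $A^0$ is off-diagonal and invertible, so its positive eigenvalues are the square roots of the eigenvalues of either entry of its square. By Dirichlet-Neumann bracketing \cite[section XIII.15]{RS}, the number of eigenvalues in $(0,kz]$ is $k\mathcal W(z)+o(k)$, uniformly in $\xi$, where
$$
\mathcal W(z)=\frac1\pi\int(z^2-W_*^2)_+^{1/2}d\vartheta .
$$
This function is continuous in $(z,\xi)$. In $z$ it is unbounded, and strictly increasing where it is positive. Hence the convergence holds with $\varkappa=\mathcal W^{-1}(y)/(l\Omega_0)$.

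Finally, put $\gamma=l\Omega_H=l\Omega_0+a/l>1$. A computation gives
$$l^2\Omega_0^2-W_*^2=\frac{\Xi}{\Delta_\theta}\Big(\gamma^2-\frac{\Delta_\theta}{\sin^2\theta}\Big).$$
The substitution $\tan\tilde\theta=\Xi^{-1/2}\tan\theta$ has $\sin^2\tilde\theta=\sin^2\theta/\Delta_\theta$ and $d\tilde\theta=\Xi^{1/2}d\theta/\Delta_\theta$. Therefore
$$
\mathcal W(l\Omega_0)=\frac1\pi\int_0^\pi\big(\gamma^2-\sin^{-2}\tilde\theta\big)_+^{1/2}d\tilde\theta=\gamma-1 ,
$$
which determines the sign of $\varkappa-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bach} A. Bachelot, The Dirac system on the Anti-de Sitter universe, Commun. Math. Phys. 283 (2008), 127--167.

\bibitem{BC} F. Belgiorno and S. L. Cacciatori, The Dirac equation in Kerr-Newman-AdS black hole background, J. Math. Phys. 51 (2010), 033517. Numbering refers to the arXiv version.

\bibitem{Burq} N. Burq, D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel, Acta Math. 180 (1998), 1--29.

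\bibitem{Dold} D. Dold, Unstable mode solutions to the Klein-Gordon equation in Kerr-anti-de Sitter spacetimes, Commun. Math. Phys. 350 (2017), 639--697.

\bibitem{FWZ} M. Fan, Y. Wang and X. Zhang, Nonexistence of time-periodic solutions of the Dirac equation in Kerr-Newman-(A)dS spacetime, arXiv:2404.13255.

\bibitem{FLMV} T. Faulkner, H. Liu, J. McGreevy and D. Vegh, Emergent quantum criticality, Fermi surfaces, and AdS$_2$, Phys. Rev. D 83 (2011), 125002.

\bibitem{FKSY} F. Finster, N. Kamran, J. Smoller and S.-T. Yau, Non-existence of time-periodic solutions of the Dirac equation in an axisymmetric black hole geometry, arXiv:gr-qc/9905047.

\bibitem{Gannot} O. Gannot, Quasinormal modes for Schwarzschild-AdS black holes: exponential convergence to the real axis, Commun. Math. Phys. 330 (2014), 771--799.

\bibitem{HS1} G. Holzegel and J. Smulevici, Decay properties of Klein-Gordon fields on Kerr-AdS spacetimes, arXiv:1110.6794.

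\bibitem{HS2} G. Holzegel and J. Smulevici, Quasimodes and a lower bound on the uniform energy decay rate for Kerr-AdS spacetimes, Anal. PDE 7 (2014), 1057--1090.

\bibitem{IR1} G. Idelon-Riton, Scattering theory for the Dirac equation on the Schwarzschild-Anti-de Sitter spacetime, arXiv:1412.0869.

\bibitem{IR2} G. Idelon-Riton, Quasimodes and a lower bound for the local energy decay of the Dirac equation in Schwarzschild-Anti-de Sitter spacetime, arXiv:1610.05542.

\bibitem{Kato66} T. Kato, Wave operators and similarity for some non-selfadjoint operators, Math. Ann. 162 (1966), 258--279.

\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.

\bibitem{RS} M. Reed and B. Simon, Methods of Modern Mathematical Physics IV, Academic Press, 1978.

\bibitem{Sch} H. Schmid, Bound state solutions of the Dirac equation in the extreme Kerr geometry, arXiv:math-ph/0207039.

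\bibitem{WZ} Y. Wang and X. Zhang, Nonexistence of time-periodic solutions of the Dirac equation in nonextreme Kerr-Newman-AdS spacetime, arXiv:1608.05249.

\bibitem{WY} M. Winklmeier and O. Yamada, Spectral analysis of radial Dirac operators in the Kerr-Newman metric and its applications to time-periodic solutions, arXiv:gr-qc/0605146.

\end{thebibliography}

\end{document}
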